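\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\To}{\longrightarrow}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{When twisted Hilbert spaces run out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Banach space $X$ has finite cotype if and only if there is an infinite-dimensional space $Y$ of finite cotype for which every exact sequence $0\To Y\To Z\To X\To 0$ splits. In particular, every infinite-dimensional space of finite cotype has a nontrivial twisted sum with $c_0$. These sums cannot always be obtained from twisted Hilbert spaces: for each $q>2$ we exhibit a surjection of $\ell_\infty$ onto itself whose kernel $Y$ is infinite-dimensional, has cotype $q$ and satisfies $\Ext(\ell_2,Y)=0$. For $p,q\geq 2$, one has $\Ext(\ell_p,Y)\neq0$ for all infinite-dimensional $Y$ of cotype $q<\infty$ exactly when $p\geq q$. The main tool is a Kalton-Peck map composed with a partial Fourier transform.
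\end{abstract}

\maketitle

\section{Introduction}

Nontrivial exact sequences of Banach spaces are hard to make, and the usual way of getting one is to borrow it from Hilbert space. One starts with a twisted Hilbert space \cite{elp,kp}, pushes its subspace into $Y$, pulls its quotient back to $X$, and checks that the resulting sequence $0\To Y\To Z\To X\To 0$ does not split.

Kalton and Pe\l czy\'nski proved in \cite{kpel} that $\Ext(X,\ell_2)\neq 0$ whenever $X$ has no finite cotype. That $\Ext(c_0,\ell_1)$ and $\Ext(C[0,1],L_1)$ are nonzero was shown in \cite{cc} and \cite[Theorem 5.1]{ccky}; see also \cite{bk}. The argument of \cite{ccky} applies to targets of cotype $2$, and the local techniques of \cite{cc} apply to targets containing uniformly complemented copies of $\ell_1^n$ or $\ell_2^n$. Thanks to the recent cotype-cotype theorem \cite{oai}, the latter include all infinite-dimensional spaces of finite cotype with the approximation property. Cabello S\'anchez and Salguero-Alarc\'on \cite{cs} obtained explicit extensions of $C(G)$ by $L_1(G)$ by applying Kalton-Peck maps to Fourier coefficients. They pointed out that every known extension of this kind goes back to a twisted Hilbert space, and asked whether a general principle is behind this.

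Two questions arise. Can $C(K)$ be twisted with \emph{every} infinite-dimensional space of finite cotype? And are twisted Hilbert spaces the reason? Both are instances of the problem of describing the pairs with $\Ext(X,Y)=0$, raised in \cite[Section 4]{ccg}. This paper answers the first in the affirmative and the second in the negative. Together the answers characterize cotype in homological terms:

\smallskip
\emph{A Banach space $X$ has finite cotype if and only if $\Ext(X,Y)=0$ for some infinite-dimensional Banach space $Y$ of finite cotype.}
\smallskip

Both halves come with matching exponents. Theorem~\ref{th:main} shows that $\Ext(\ell_p,Y)\neq0$ for every infinite-dimensional $Y$ of cotype $q$ as soon as $q\leq p\leq\infty$. Theorem~\ref{th:kernel} provides, for every $X$ of cotype $p$ and every $q>p$, an explicit exact sequence
$$
0\To Y\To \ell_\infty\To\ell_\infty\To 0
$$
in which $Y$ is infinite-dimensional, has cotype $q$, and satisfies $\Ext(X,Y)=\Ext(\ell_2,Y)=0$. Every twisted Hilbert space becomes trivial when pushed into such a $Y$, so Theorem~\ref{th:main} cannot be proved by borrowing one.

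We use instead a Kalton-Peck map on $\ell_r^N(\ell_2)$ which vanishes on one family of subspaces and is nearly multiplication by $\log N$ on another. If $\Ext(c_0,Y)=0$, comparing the two slopes turns any operator $\ell_r^N(\ell_2)\To Y$ into an operator $\ell_r^{N/4}(\ell_2)\To Y$ which is larger on the unit vectors by a factor of order $\log N$. This cannot go on forever.

As applications we show that the Kalton-Roberts theorem fails in every infinite-dimensional space of finite cotype, and that every Banach space which is not an $\mathscr L_\infty$-space can be twisted with one of its own subspaces. In the last section we confirm the conjecture of \cite{cs} that the construction given there is nontrivial for every nontrivial centralizer, and we list what our methods leave undecided.

\section{Preliminaries}

\subsection{Algebraic setup}
Scalars are complex and operators are bounded, while linear maps need not be. An extension of $X$ by $Y$ is an exact sequence of Banach spaces $0\To Y\To Z\To X\To 0$. We write $\Ext(X,Y)=0$ if $Y$ is complemented in $Z$ for all such sequences; see \cite{book} for background. In this case pushouts and pullbacks give two familiar consequences. If $V/V_0$ is isomorphic to $X$, then every operator $V_0\To Y$ extends to $V$. If $V$ contains $Y$, then every operator $X\To V/Y$ lifts to $V$. The following is also well known.

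\begin{lem}\label{lem:dual}
If $\Ext(X,E^*)=0$, then $\Ext(E,X^*)=0$.
\end{lem}

\begin{proof}
The adjoint of an extension $0\To X^*\To Z\To E\To 0$ is $0\To E^*\To Z^*\To X^{**}\To 0$. The inclusion $X\To X^{**}$ has a lifting $s:X\To Z^*$, and $s^*|_Z$ is a projection onto $X^*$.
\end{proof}

\subsection{Geometric setup}
We write $\e_k$ for independent uniform signs. A Banach space $Y$ has cotype $q\in[2,\infty)$ if $(\sum\|y_k\|^q)^{1/q}\leq C\,\E\|\sum\e_ky_k\|$ for some $C$ and all finite families in $Y$. The infimum of these $q$ is the cotype index $q(Y)\in[2,\infty]$. It does not change on passing to ultrapowers, biduals or subspaces of finite codimension. We need two classical facts.

\begin{itemize}
\item[(G1)] If $Y$ is infinite-dimensional, then $\ell_2$ and $\ell_{q(Y)}$ are finitely representable in $Y$. These are the theorems of Dvoretzky and of Maurey and Pisier \cite{mp}.
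\item[(G2)] If $q(Y)<r<\infty$, there is a constant $\kappa$ such that for every compact $K$ and every operator $T:C(K)\To Y$ there is a probability $\mu$ on $K$ with $\|Tf\|\leq\kappa\|T\|\|f\|_{L_r(\mu)}$ for all $f$. This is \cite[11.14]{djt} combined with Pietsch's domination theorem.
\end{itemize}

We say that $X$ contains a family of spaces \emph{uniformly complemented} if there is $C$ such that each member $F$ admits operators $i:F\To X$ and $P:X\To F$ with $Pi={\bf I}_F$, $\|i\|\leq 1$ and $\|P\|\leq C$. By (G1) and the injectivity of $\ell_\infty^m$, a space without finite cotype contains the spaces $\ell_\infty^m$ uniformly complemented.

\subsection{Quasilinear maps and uniform splitting}
A homogeneous map $\Phi:F\To Y$ between normed spaces is \emph{$z$-linear} if
$$
\Big\|\Phi\Big(\sum x_i\Big)-\sum\Phi(x_i)\Big\|\leq D\sum\|x_i\|
$$
for some $D$ and all finite families in $F$. The least such constant is denoted by $D(\Phi)$. Let us call the pair $(F,Y)$ \emph{$\lambda$-split} if for every $z$-linear $\Phi:F\To Y$ there is a linear map $L$ with $\|\Phi x-Lx\|\leq\lambda D(\Phi)\|x\|$ for all $x$. The next two lemmas belong to the uniform boundedness principles of \cite{k78,kpel,cc}. We prove them in the form we need.

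\begin{lem}\label{lem:extend}
Let $\pi:V\To F$ be a contraction such that each $x\in F$ has a preimage of norm at most $2\|x\|$.
\begin{itemize}
\item[(a)] If $(F,Y)$ is $\lambda$-split, then every operator $u:\ker\pi\To Y$ has an extension to $V$ of norm at most $(3+4\lambda)\|u\|$.
\item[(b)] If $V=\ell_1^n$ and every operator $u:\ker\pi\To Y$ has an extension to $V$ of norm at most $M\|u\|$, then $(F,Y)$ is $(2+2M)$-split.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take a linear section $s$ of $\pi$ and a homogeneous section $b$ with $\|b(x)\|\leq2\|x\|$. The map $\Phi=u\circ(b-s)$ has $D(\Phi)\leq4\|u\|$. If $L$ is the corresponding linear map, then
$$
z\longmapsto u(z-s\pi z)-L\pi z=u\big(z-b(\pi z)\big)+(\Phi-L)(\pi z)
$$
is the required extension: the first expression is linear and the second obeys the bound.

(b) Given $\Phi$, define $u:\ell_1^n\To Y$ by $ue_i=\Phi(\pi e_i)$. Then $\|\Phi(\pi a)-ua\|\leq D(\Phi)\|a\|$ for all $a$. In particular $u|_{\ker\pi}$ has norm at most $D(\Phi)$. Extend it to an operator $v$ with $\|v\|\leq MD(\Phi)$ and write $u-v=L\pi$. Then $\|\Phi(\pi a)-L\pi a\|\leq(1+M)D(\Phi)\|a\|$.
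\end{proof}

\begin{lem}\label{lem:local}$\,$
\begin{itemize}
\item[(a)] Suppose $\Ext(X,Y)=0$ and $X$ contains a family of finite-dimensional spaces uniformly complemented. Then there is $\lambda$ such that $(F,Y)$ is $\lambda$-split for every $F$ in the family.
\item[(b)] Let $\tilde Y$ be the bidual of $Y$ or of an ultrapower of $Y$. If $F$ is finite-dimensional and $(F,Y)$ is $\lambda$-split, then $(F,\tilde Y)$ is $(8+8\lambda)$-split.
\item[(c)] Let $Y$ be a dual space. If a normed space $X_0$ is a directed union of subspaces $F$ for which $(F,Y)$ is $\lambda$-split, then $(X_0,Y)$ is $\lambda$-split.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\pi:\ell_1(B_X)\To X$ be the quotient map $\pi e_x=x$. Every operator $\ker\pi\To Y$ extends to $\ell_1(B_X)$. By the open mapping theorem this can be done increasing the norm by at most a fixed factor $M$.

Let $i,P,C$ be as above and let $\Phi:F\To Y$ be $z$-linear. As $F$ is finite-dimensional, $\Phi$ is bounded on the unit ball, so $ue_x=\Phi(Px)$ defines an operator on $\ell_1(B_X)$. If $\sum_j a_je_{x_j}\in\ker\pi$, then $\Phi(\sum_{j\leq n}a_jPx_j)\to0$, and it follows that $\|u|_{\ker\pi}\|\leq CD(\Phi)$. Extend this restriction to $v$ with $\|v\|\leq MCD(\Phi)$ and write $u-v=L\pi$. For $x\in B_F$ we get $\|\Phi x-Lix\|=\|ve_{ix}\|\leq MCD(\Phi)$.

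(b) A finite net in the sphere of $F$ provides a map $\pi:\ell_1^n\To F$ as in Lemma~\ref{lem:extend}. By part (a) of that lemma, operators $\ker\pi\To Y$ extend to $\ell_1^n$ with constant $3+4\lambda$. This property passes to ultrapowers and biduals with the same constant, since $\mathscr L(E,Y_{\mathscr U})=\mathscr L(E,Y)_{\mathscr U}$ and $\mathscr L(E,Y^{**})=\mathscr L(E,Y)^{**}$ isometrically when $E$ is finite-dimensional. Now apply Lemma~\ref{lem:extend}(b).

(c) Take a pointwise weak* cluster point of the linear approximations to the restrictions of $\Phi$.
\end{proof}

\subsection{A Kalton-Peck map with two slopes}\label{sec:slopes}
Fix $2<r<\infty$ and an integer $N\geq1$. We consider arrays $a=(a_{cd})_{c,d\in\Z_N}$ with entries in $\ell_2$, and put $|a_c|=(\sum_d\|a_{cd}\|_2^2)^{1/2}$. For $1<\rho<\infty$ let
$$
\|a\|_\rho=\Big(\frac1N\sum_c|a_c|^\rho\Big)^{1/\rho}.
$$
We denote by $W_N$ the space of arrays with the norm $\|\cdot\|_r$. It is the normalized $\ell_r$-sum of $N$ separable Hilbert spaces, and its unit vectors are written $e_{cdk}$, with $k\in\N$. Under the pairing $\langle a,b\rangle=N^{-1}\sum_{c,d,k}a_{cd}(k)b_{cd}(k)$ the dual norm is $\|\cdot\|_{r'}$, where $r'$ is the conjugate exponent.

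Each nonzero array determines probability vectors on $\Z_N$ by
$$
m^\rho_d(a)=\sum_{c:\,|a_c|\neq0}\frac{|a_c|^\rho}{N\|a\|_\rho^\rho}\cdot\frac{\|a_{cd}\|_2^2}{|a_c|^2}\qquad(d\in\Z_N).
$$
Note that $m_d^\rho(a)=0$ only if $a_{cd}=0$ for all $c$. With the convention $0\cdot\infty=0$, define a homogeneous map $\Omega:W_N\To W_N$ by $\Omega(0)=0$ and
$$
(\Omega a)_{cd}=a_{cd}\log\frac1{m_d^r(a)}.
$$
This is a centralizer of the type studied by Kalton in \cite{k92}. The original Kalton-Peck map measures the entropy of a whole vector, whereas $\Omega$ measures only that of the variable $d$.

Let $N\geq 2$. A \emph{row} is a constant map $\sigma:\Z_N\To\Z_N$, and a \emph{diagonal} is a translation $\sigma(c)=c+j$. We call both of them \emph{lines} and identify them with their graphs. There are $2N$ lines, and each point of $\Z_N^2$ lies on one row and one diagonal. Put $h_\sigma=0$ for rows and $h_\sigma=\log N$ for diagonals.

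\begin{lem}\label{lem:slopes}$\,$
\begin{itemize}
\item[(a)] $\Omega$ is $z$-linear and $D(\Omega)\leq2r$.
\item[(b)] If $a$ is supported on the line $\sigma$, then $\|\Omega a-h_\sigma a\|_r\leq r\max_c|a_c|$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $t:\Z_N\To[0,\infty)$ write $ta=(t_da_{cd})$. If $a\neq0$, then
$$
\frac{\|ta\|_\rho^\rho}{\|a\|_\rho^\rho}=\sum_{c:\,|a_c|\neq0}\frac{|a_c|^\rho}{N\|a\|_\rho^\rho}\Big(\sum_d\frac{\|a_{cd}\|_2^2}{|a_c|^2}\,t_d^2\Big)^{\rho/2}.
$$
Apply Jensen's inequality to the inner sum when $\rho=r>2$, and to the outer sum when $\rho=r'<2$. For nonzero arrays $a,b$, with $m=m^r(a)$ and $w=m^{r'}(b)$, this gives
\begin{equation}\label{eq:jensen}
\|ta\|_r\leq\|a\|_r\Big(\sum_dm_dt_d^r\Big)^{1/r},\qquad
\|tb\|_{r'}\leq\|b\|_{r'}\Big(\sum_dw_dt_d^2\Big)^{1/2}.
\end{equation}
Consider the functional $\ell_b(a)=\langle a,b\log(1/w)\rangle$, which is linear in $a$. We have
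$$
\langle\Omega a,b\rangle-\ell_b(a)=\frac1N\sum_{c,d,k}a_{cd}(k)b_{cd}(k)\log\frac{w_d}{m_d},
$$
where only those $d$ with $m_dw_d>0$ occur. For them,
$$
\Big|\log\frac{w_d}{m_d}\Big|\leq\frac re\Big(\frac{w_d}{m_d}\Big)^{1/r}+\frac2e\Big(\frac{m_d}{w_d}\Big)^{1/2}.
$$
Attach the first summand to $a$ and the second to $b$. H\"older's inequality and (\ref{eq:jensen}) yield
$$
|\langle\Omega a,b\rangle-\ell_b(a)|\leq\frac{r+2}e\|a\|_r\|b\|_{r'}\leq r\|a\|_r\|b\|_{r'}.
$$
Since $\ell_b$ is linear, $|\langle\Omega(\sum a^i)-\sum\Omega a^i,b\rangle|\leq2r\|b\|_{r'}\sum\|a^i\|_r$ for every $b$ and every finite family $(a^i)$.

(b) We may assume $\max_c|a_c|=1$, so that $\|a\|_r\leq1$. If $\sigma$ is the row with value $d$, then $m^r_d(a)=1$ and $\Omega a=0$. If $\sigma$ is a diagonal, then $m^r_{\sigma(c)}(a)=|a_c|^r/(N\|a\|_r^r)$. The entry of $\Omega a-(\log N)a$ at $(c,\sigma(c))$ is therefore
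$$
r\,a_{c\sigma(c)}\log\|a\|_r-r\,a_{c\sigma(c)}\log|a_c|.
$$
As $|x\log x|\leq1/e$ on $[0,1]$, each of the two terms defines an array of norm at most $r/e$.
\end{proof}

\section{Construction of nontrivial extensions}

\begin{thm}\label{th:main}
Let $Y$ be an infinite-dimensional Banach space of finite cotype and let $q(Y)\leq p\leq\infty$. There is no $\lambda$ such that $(\ell_p^m,Y)$ is $\lambda$-split for every $m$.

Consequently, $\Ext(X,Y)\neq0$ whenever $X$ contains the spaces $\ell_p^m$ uniformly complemented, and in particular whenever $X$ has no finite cotype.
\end{thm}

The second assertion follows from the first by Lemma~\ref{lem:local}(a). We assume throughout this section that such a $\lambda$ exists and look for a contradiction. The cases $p>q(Y)$ and $p=q(Y)$ need different arguments.

\subsection{Above the cotype index}
Suppose $p>q(Y)$ and fix a finite $r$ with $q(Y)<r\leq p$. By Lemma~\ref{lem:local}(b) we may enlarge $\lambda$ and replace $Y$ by the bidual of an ultrapower along a free ultrafilter on $\N$. In view of (G1), we can thus assume that $Y$ \emph{is a dual space containing $\ell_2$ isometrically}.

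The following numbers measure how large an operator from $W_N$ to $Y$ can be on all the unit vectors at once:
$$
s_N=\sup\Big\{\inf_{c,d,k}\|Je_{cdk}\|\ :\ J:W_N\To Y,\ \|J\|\leq1\Big\}.
$$
Since $\|\cdot\|_2\leq\|\cdot\|_r$ on $W_N$ and $\|\cdot\|_2$ is a Hilbert norm, we have
\begin{equation}\label{eq:trivial}
N^{-1/2}\leq s_N\leq1.
\end{equation}
We shall see that $s_N$ decays faster than every power of $N$.

We begin with a linear lemma, which is the only place where the cotype of $Y$ is used. Fix a free ultrafilter $\mathscr U$ on $\N$. For a bounded sequence $(y_k)$ in $Y$ put
$$
\alpha\big((y_k)_k\big)=\lim_{k,\mathscr U}\lim_{l,\mathscr U}\|y_k-y_l\|.
$$
This is a seminorm. If $(y_k)$ is weakly null, then $\alpha((y_k)_k)\geq\inf_k\|y_k\|$ by the weak lower semicontinuity of the norm. Let $K=\Z_N\times\{\pm1\}^\N$ and $K_c=\{c\}\times\{\pm1\}^\N$. We denote by $f_{ck}\in C(K)$ the function that equals the $k$-th sign on $K_c$ and vanishes elsewhere.

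\begin{lem}\label{lem:extract}
There is a constant $C_1$, depending only on $r$ and $Y$, with the following property. Let $N$ be a multiple of $4$, let $T:C(K)\To Y$ be an operator and let $\eta>0$. If $\alpha((Tf_{ck})_k)>\eta$ for at least $N/2$ values of $c$, then $\eta\leq C_1\|T\|\,s_{N/4}$.
\end{lem}

\begin{proof}
Let $\mu$ be the probability given by (G2). Fewer than $N/4$ values of $c$ have $\mu(K_c)>4/N$. Hence there is a set $A$ of exactly $N/4$ values of $c$ for which both $\mu(K_c)\leq4/N$ and $\alpha((Tf_{ck})_k)>\eta$. The second condition forces $\mu(K_c)>0$.

Fix $c\in A$ and let $\nu$ be the normalized restriction of $\mu$ to $K_c$. Let $\E_n$ be the conditional expectation, with respect to $\nu$, on the first $n$ signs. We choose integers $0=n_0<n_1<\cdots$ and functions $g_{cj}$ by induction. Given $n_{j-1}$, the functions $\E_{n_{j-1}}f_{ck}$ form a bounded sequence in a finite-dimensional space, so they converge along $\mathscr U$. We can therefore find $k,l$ such that $g_{cj}=f_{ck}-f_{cl}$ satisfies
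$$
\|Tg_{cj}\|>\eta\qquad\text{and}\qquad\|\E_{n_{j-1}}g_{cj}\|_{L_\infty(\nu)}\leq2^{-j}.
$$
Then we take $n_j>\max(k,l,n_{j-1})$.

The functions $d_j=g_{cj}-\E_{n_{j-1}}g_{cj}$ are martingale differences bounded by $3$. Burkholder's inequality \cite{burk} states that $\|\sum x_jd_j\|_r\leq B_r\|(\sum|x_jd_j|^2)^{1/2}\|_r$, with $B_r$ depending only on $r$. Thus, for finitely supported scalars $(x_j)$,
$$
\Big\|\sum_jx_jg_{cj}\Big\|_{L_r(\nu)}\leq(3B_r+1)\Big(\sum_j|x_j|^2\Big)^{1/2}.
$$
Put $C_1=\kappa(3B_r+1)$. The sets $K_c$ with $c\in A$ are disjoint and have measure at most $4/N$, so (G2) gives
$$
\Big\|\sum_{c\in A}\sum_jx_{cj}Tg_{cj}\Big\|\leq C_1\|T\|\Big(\frac4N\sum_{c\in A}\Big(\sum_j|x_{cj}|^2\Big)^{r/2}\Big)^{1/r}.
$$
Up to a relabelling of the coordinates, the last factor is the norm of $W_{N/4}$. We have obtained an operator $W_{N/4}\To Y$ of norm at most $C_1\|T\|$ which sends every unit vector to a vector of norm greater than $\eta$.
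\end{proof}

\begin{lem}\label{lem:gain}
There is a constant $C_2$ such that $s_N\log N\leq C_2\,s_{N/4}$ whenever $N$ is a multiple of $4$.
\end{lem}

\begin{proof}
Let $J:W_N\To Y$ be a contraction with $s=\inf\|Je_{cdk}\|>0$. Consider the compact group $G=\Z_N\times\Delta$, where $\Delta=\{\pm1\}^{\Z_N\times\N}$ has coordinates $\e_{dk}$. Let $P(G)$ be the space of trigonometric polynomials, that is, of functions depending on finitely many coordinates. With the $L_p$ norm of the Haar probability, $P(G)$ is a directed union of isometric copies of spaces $\ell_p^m$.

Define a partial Fourier transform $Q:P(G)\To W_N$ by
$$
(Qf)_{cd}(k)=\int_\Delta f(c,\e)\,\e_{dk}\,d\e.
$$
By Bessel's inequality $|(Qf)_c|\leq\|f(c,\cdot)\|_{L_2(\Delta)}$. Hence $\max_c|(Qf)_c|\leq\|f\|_\infty$ and $\|Qf\|_r\leq\|f\|_{L_r}\leq\|f\|_{L_p}$. Lemma~\ref{lem:slopes}(a) shows that $J\circ\Omega\circ Q$ is $z$-linear for the $L_p$ norm, with constant at most $2r$. By Lemma~\ref{lem:local}(c) there is a linear map $L:P(G)\To Y$ such that
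\begin{equation}\label{eq:L}
\|J\Omega(Qf)-Lf\|\leq2r\lambda\|f\|_{L_p}\leq2r\lambda\|f\|_\infty\qquad(f\in P(G)).
\end{equation}

For a line $\sigma$ and a polynomial $f$ on $K$, define $f^\sigma\in P(G)$ by
$$
f^\sigma(c,\e)=f\big(c,(\e_{\sigma(c)k})_k\big).
$$
Then $\|f^\sigma\|_\infty=\|f\|_\infty$ and the array $Qf^\sigma$ is supported on $\sigma$. By (\ref{eq:L}) and Lemma~\ref{lem:slopes}(b), the \emph{linear} map
$$
T_\sigma f=Lf^\sigma-h_\sigma JQf^\sigma
$$
extends to an operator $T_\sigma:C(K)\To Y$ with $\|T_\sigma\|\leq r(2\lambda+1)$.

Now fix a point $(c,d)$, and let $\sigma$ be the row and $\tau$ the diagonal through it. The functions $f_{ck}^\sigma$ and $f_{ck}^\tau$ coincide, and $Q$ sends them to $e_{cdk}$. So $L$ cancels in the difference
$$
T_\sigma f_{ck}-T_\tau f_{ck}=(\log N)\,Je_{cdk}.
$$
The right-hand side is weakly null as $k\to\infty$, whence
$$
\alpha\big((T_\sigma f_{ck})_k\big)+\alpha\big((T_\tau f_{ck})_k\big)\geq s\log N.
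$$
Let $0<\eta<\frac12s\log N$. Assign the point $(c,d)$ to one of its two lines for which the corresponding summand exceeds $\eta$. There are $N^2$ points and $2N$ lines, so some line receives at least $N/2$ points, and these have different first coordinates. Lemma~\ref{lem:extract}, applied to the operator of that line, gives $\eta\leq C_1r(2\lambda+1)s_{N/4}$. Taking suprema over $\eta$ and $J$ proves the lemma with $C_2=2C_1r(2\lambda+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $p>q(Y)$]
Iterating Lemma~\ref{lem:gain} and using (\ref{eq:trivial}) we obtain
$$
2^{-n}\leq s_{4^n}\leq\frac{C_2^n}{n!\,(\log4)^n}
$$
for every $n$, which is absurd.
\end{proof}

\subsection{At the cotype index}
When $p=q(Y)$ there is no room for the exponent $r$. On the other hand $Y$ now contains the spaces $\ell_p^n$, and uniform splitting lets us move them along the interpolation scale. The argument is in the spirit of Rochberg's higher order derived spaces \cite{roch}.

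\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $p=q(Y)$ and $\theta_0=1/p$. Given $n$, let $\mathscr H$ be the Calder\'on space of bounded continuous functions $f$ from the strip $0\leq\operatorname{Re}z\leq1$ to $\C^n$ which are analytic inside, with the norm
$$
\|f\|=\sup_{t\in\mathbb R}\max\big(\|f(it)\|_\infty,\|f(1+it)\|_1\big).
$$
For $0<\theta<1$ the evaluation $\delta_\theta$ is a metric quotient map of $\mathscr H$ onto $\ell_{1/\theta}^n$; see \cite[Theorem 5.1.1]{bl}. Fix a conformal map $\varphi$ of the open strip onto the unit disc with $\varphi(\theta_0)=0$, and let $M$ be multiplication by $\varphi$ on $\mathscr H$. Then $M$ is an isometry, and the range of $M-\varphi(\theta)$ is $\ker\delta_\theta$ for every $\theta$.

Put $\Lambda=3+4\lambda$. Lemma~\ref{lem:extend}(a), applied to $\delta_{\theta_0}$, shows that every operator $u:\mathscr H\To Y$ can be written as $u=u'M$ with $\|u'\|\leq\Lambda\|u\|$. By (G1) there is $J:\ell_p^n\To Y$ with $\|J\|\leq2$ and $\|Je_i\|\geq1$ for all $i$. Starting from $u_0=J\delta_{\theta_0}$ we get operators $u_k:\mathscr H\To Y$ such that
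$$
u_0M=0,\qquad u_{k+1}M=u_k,\qquad\|u_k\|\leq2\Lambda^k.
$$
Choose $\theta\in(0,\theta_0)$ so that $w=\varphi(\theta)$ satisfies $|w|\leq1/(5\Lambda)$. This choice does not depend on $n$. The operator $u=\sum_{k\geq0}w^ku_k$ satisfies $\|u-u_0\|\leq1/2$ and $uM=wu$. So $u$ vanishes on $\ker\delta_\theta$, and $u=T\delta_\theta$ for some $T:\ell_{1/\theta}^n\To Y$ with $\|T\|\leq5/2$.

The constant function $e_i$ has norm $1$ in $\mathscr H$, and hence $\|Te_i-Je_i\|\leq1/2$. We have found, for every $n$, vectors $Te_1,\dots,Te_n$ of norm at least $1/2$ with $\|\sum\pm Te_i\|\leq\frac52n^\theta$ for all choices of signs. It follows that $q(Y)\geq1/\theta>p$, a contradiction.
\end{proof}

\section{Spaces in which every twisted Hilbert space splits}

We turn to the opposite direction. The spaces are cut out of $\ell_\infty$ by an explicit system of linear equations.

\begin{thm}\label{th:kernel}
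Let $X$ be a Banach space of cotype $p$ and let $p<q<\infty$. There is a weak* continuous surjection $T:\ell_\infty\To\ell_\infty$ whose kernel $Y$ has the following properties:
\begin{itemize}
\item[(a)] $Y$ has cotype $q$.
\item[(b)] $Y$ has $\ell_\infty$ as a quotient, and so is infinite-dimensional.
\item[(c)] $\Ext(E,Y)=0$ for every Banach space $E$ which is finitely representable in $X$ or in $L_1$. This includes $X$ itself and all Hilbert spaces.
\end{itemize}
\end{thm}

Surjections of $\ell_\infty$ onto itself with uncomplemented kernel were already available through Bourgain's uncomplemented copy of $\ell_1$ in $\ell_1$; see \cite{bou} and \cite[Section 4]{ccg}. The kernels obtained there contain $\ell_\infty$. Our construction uses two ideas that come from Pisier's work \cite{pis83}: cotype is dual to the existence of bounded functions with prescribed Rademacher coefficients, and a property of that kind can be forced by iteration.

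For a Banach space $E$, let $\gamma_n(E)$ be the least $\gamma$ such that
$$
\sum_{k\leq n}\|x_k\|\leq\gamma\,\E\Big\|\sum_{k\leq n}\e_kx_k\Big\|\qquad(x_1,\dots,x_n\in E).
$$
Fix $n\in\N$, a number $A>0$, and an injection $\psi:\N^n\times\{\pm1\}^n\To\N$ whose range has infinite complement. Let $I=\N^n\times\{1,\dots,n\}$, which is a countable set. Define operators $R,S:\ell_\infty\To\ell_\infty(I)$ by
$$
(Ry)({\bf i},k)=\E\,\e_k\,y(\psi({\bf i},\e)),\qquad(Sy)({\bf i},k)=y(i_k),
$$
where ${\bf i}=(i_1,\dots,i_n)$. Put $T=AR-S$ and $Y=\ker T$. Each coordinate of $Ty$ involves finitely many coordinates of $y$, so $T$ is weak* continuous.

\begin{lem}\label{lem:gamma}
One has $\gamma_n(Y)\leq2A$.
\end{lem}

\begin{proof}
Take $y_1,\dots,y_n\in Y$ and ${\bf i}\in\N^n$. Choose unimodular scalars $\omega_k$ with $\omega_ky_k(i_k)=|y_k(i_k)|$. The equations $(Ty_k)({\bf i},k)=0$ give
$$
\sum_k|y_k(i_k)|=A\,\E\Big(\sum_k\omega_k\e_ky_k\Big)(\psi({\bf i},\e))\leq A\,\E\Big\|\sum_k\omega_k\e_ky_k\Big\|.
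$$
By the contraction principle this is at most $2A\,\E\|\sum_k\e_ky_k\|$. Now take the supremum over ${\bf i}$.
\end{proof}

\begin{lem}\label{lem:lift}
Suppose $\gamma_n(E)<A$. For every operator $v:E\To\ell_\infty(I)$ there is an operator $u:E\To\ell_\infty$ with $Tu=v$ whose values are supported on the range of $\psi$. Moreover, $\Ext(E,Y)=0$.
\end{lem}

\begin{proof}
Write $\gamma=\gamma_n(E)$ and let $v_{{\bf i},k}\in E^*$ be the coordinates of $v$. For fixed ${\bf i}$, the formula $\sum_k\e_kx_k\longmapsto\sum_kv_{{\bf i},k}(x_k)$ defines a functional of norm at most $\gamma\|v\|$ on a subspace of $L_1(\{\pm1\}^n;E)$. By the Hahn-Banach theorem there is $F_{\bf i}:\{\pm1\}^n\To E^*$ such that
$$
\max_\e\|F_{\bf i}(\e)\|\leq\gamma\|v\|,\qquad\E\,\e_kF_{\bf i}(\e)=v_{{\bf i},k}\quad(k\leq n).
$$
Place $F_{\bf i}(\e)$ at the coordinate $\psi({\bf i},\e)$, and $0$ at the remaining coordinates. This lifts $v$ through $R$ to an operator of norm at most $\gamma\|v\|$ with values supported on the range of $\psi$.

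Repeating the procedure we obtain operators $u_j:E\To\ell_\infty$, all with that support property, such that
$$
ARu_0=v,\qquad ARu_{j+1}=Su_j,\qquad\|u_j\|\leq(\gamma/A)^{j+1}\|v\|.
$$
Their sum $u$ satisfies $Tu=v$.

Finally, let $Z\supset Y$ and let $\pi:Z\To E$ be a surjection with kernel $Y$. Extend the inclusion $Y\To\ell_\infty$ to an operator $U:Z\To\ell_\infty$. Since $TU$ vanishes on $Y$, we have $TU=v\pi$ for some operator $v$. If $Tu=v$, then $U-u\pi$ is a projection of $Z$ onto $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
We may assume $X\neq0$. H\"older's inequality gives $\gamma_n(X)\leq Cn^{1-1/p}$, where $C$ is the cotype constant of $X$. Hence for large $n$ we can choose $A$ with
$$
\gamma_n(X)<A<\tfrac12n^{1-1/q}.
$$
By Fubini's theorem $\gamma_n(L_1)=\gamma_n(\C)\leq\gamma_n(X)$. Thus every $E$ in (c) has $\gamma_n(E)<A$, and Lemma~\ref{lem:lift} applies.

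The same lemma, with $E=\C$, shows that $T$ maps the vectors supported on the range of $\psi$ onto $\ell_\infty(I)$. So $T$ is surjective, and every bounded function on the complement of that range is the restriction of an element of $Y$. This proves (b).

By (G1), $\gamma_n(Y)\geq n^{1-1/q(Y)}$. By Lemma~\ref{lem:gamma}, $\gamma_n(Y)<n^{1-1/q}$. Therefore $q(Y)<q$, which gives (a).
\end{proof}

Theorems~\ref{th:main} and~\ref{th:kernel} together give the characterizations announced in the Introduction.

\begin{cor}\label{cor:char}$\,$
\begin{itemize}
\item[(a)] A Banach space $X$ has finite cotype if and only if $\Ext(X,Y)=0$ for some infinite-dimensional $Y$ of finite cotype.
\item[(b)] Let $2\leq p\leq\infty$ and $2\leq q<\infty$. Then $\Ext(\ell_p,Y)\neq0$ for every infinite-dimensional $Y$ of cotype $q$ if and only if $p\geq q$.
\end{itemize}
\end{cor}

\section{Applications}

\subsection{Twisting arbitrary Banach spaces}
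The first consequences need no geometric hypothesis.

\begin{cor}
Let $X$ be an infinite-dimensional Banach space.
\begin{itemize}
\item[(a)] If $\Ext(c_0,X)=0$, then $X$ contains the spaces $\ell_\infty^m$ uniformly.
\item[(b)] If $\Ext(X,\ell_1)=0$, then $X^*$ contains the spaces $\ell_\infty^m$ uniformly.
\item[(c)] At least one of $\Ext(c_0,X)$ and $\Ext(X,\ell_1)$ is nonzero.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is Theorem~\ref{th:main} with $p=\infty$, and (b) follows from (a) and Lemma~\ref{lem:dual}. If $\Ext(c_0,X)=0$, then $X$ has no finite cotype by (a). Theorem~\ref{th:main} with $Y=\ell_1$ then gives (c).
\end{proof}

\begin{cor}\label{cor:sub}
If $Y$ is not an $\mathscr L_\infty$-space, then it has a separable closed subspace $E$ with $\Ext(E,Y)\neq0$.
\end{cor}

\begin{proof}
Note that $Y$ is infinite-dimensional, and put $q=q(Y)$. If $q<\infty$, let $F_m=\ell_q^m$. If $q=\infty$, let $(F_m)$ be dense, for the Banach-Mazur distance, among all finite-dimensional spaces. By (G1), each $F_m$ embeds almost isometrically into every closed subspace of $Y$ of finite codimension.

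We use Mazur's argument. Choose inductively subspaces $E_m$ with $d(E_m,F_m)\leq2$ and increasing finite sets $D_m\subset B_{Y^*}$, so that $D_m$ norms $E_1+\dots+E_m$ within a factor $2$ and annihilates $E_{m+1}$. Each $E_m$ is then $4$-complemented in the closed span $E$ of all of them.

If $q<\infty$, Theorem~\ref{th:main} gives $\Ext(E,Y)\neq0$. Suppose $q=\infty$ and $\Ext(E,Y)=0$. The three parts of Lemma~\ref{lem:local} provide $\lambda$ such that $(X_0,Y^{**})$ is $\lambda$-split for every normed space $X_0$. By Lemma~\ref{lem:extend}(a), $Y^{**}$ is injective. This means that $Y$ is an $\mathscr L_\infty$-space \cite{lr}, contrary to the hypothesis.
\end{proof}

\subsection{Nearly additive vector measures}
Kalton and Roberts \cite{kr} proved that a scalar set function which is additive up to an error $1$ lies within a universal distance of an additive one. Kochanek \cite{koch} calls the vector-valued version of this statement the SVM property. It fails in all infinite-dimensional spaces of finite cotype.

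\begin{cor}
Let $Y$ be infinite-dimensional and of finite cotype. For every $M>0$ there are a finite set $S$ and a function $\nu:2^S\To Y$ with $\nu(\varnothing)=0$ and
$$
\|\nu(A\cup B)-\nu(A)-\nu(B)\|\leq1\qquad(A\cap B=\varnothing),
$$
such that $\max_A\|\nu(A)-\mu(A)\|>M$ for every additive $\mu:2^S\To Y$.
\end{cor}

\begin{proof}
Suppose this fails for some $M$, and let $\Phi:\ell_\infty^m\To Y$ have $D(\Phi)\leq1$. Applying the assumption to $\nu(A)=\frac12\Phi(1_A)$ we get a linear map $L$ with $\|\Phi1_A-L1_A\|\leq2M$ for all $A$. Each $x$ in the unit ball can be written as $\sum t_j1_{A_j}$ with $\sum|t_j|\leq4$, so $\|\Phi x-Lx\|\leq4+8M$. Thus all the pairs $(\ell_\infty^m,Y)$ are $(4+8M)$-split, against Theorem~\ref{th:main}.
\end{proof}

\subsection{Sidon sets}
Let $G$ be a compact abelian group and let $C_\Sigma(G)$ be the space of continuous functions with spectrum in a set of characters $\Sigma$. If $\Sigma$ is a Sidon set, this space is isomorphic to $\ell_1(\Sigma)$ and hence projective. Otherwise it has no finite cotype, by a theorem of Bourgain and Milman \cite{bm}. Theorem~\ref{th:main} therefore yields:

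\begin{cor}
Let $Y$ be any infinite-dimensional space of finite cotype. Then $\Sigma$ is a Sidon set if and only if $\Ext(C_\Sigma(G),Y)=0$.
\end{cor}

\section{Miscellaneous remarks}

\subsection{A quotient of $\ell_1$ by $\ell_1$}
Cai and Sun \cite{cai} have recently constructed, for $p>2$, embeddings of $\ell_p$ into itself whose cokernels fail the approximation property. Theorem~\ref{th:kernel} gives such an embedding for $p=1$ when combined with the main theorem of the preprint \cite{oai}, which is used in no other proof of this paper. That theorem states that a real Banach space with the approximation property is $K$-convex if it and its dual have finite cotype.

Indeed, the surjection $T$ is the adjoint of an isomorphic embedding $B:\ell_1\To\ell_1$, and $Y$ is the dual of $Y_*=\ell_1/B[\ell_1]$. From $\Ext(\ell_2,Y)=0$ and Lemma~\ref{lem:dual} we get $\Ext(Y_*,\ell_2)=0$, so $Y_*$ has finite cotype by Theorem~\ref{th:main}. Now $K$-convexity passes to duals and quotients, and $Y$ has $\ell_\infty$ as a quotient, so $Y_*$ is not $K$-convex. Applying \cite{oai} to the underlying real space, we conclude that $Y_*$ fails the approximation property, and hence so does $Y$.

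\subsection{Back to the Fourier transform}
Let $G$ be a compact abelian group with dual $\Gamma$ and Fourier transform $\mathscr F$. Let $\Psi$ be an $\ell_\infty(\Gamma)$-centralizer from the finitely supported vectors of $\ell_2(\Gamma)$ to $\ell_2(\Gamma)$. This means that $\Psi$ is homogeneous and, for some $C$,
$$
\|\Psi(x+x')-\Psi x-\Psi x'\|\leq C(\|x\|+\|x'\|),\qquad\|\Psi(ax)-a\Psi x\|\leq C\|a\|_\infty\|x\|.
$$
Put $\mho=\mathscr F^{-1}\Psi\mathscr F$. It is proved in \cite{cs} that $\mho$ is nontrivial from $C(G)$ to $L_1(G)$ when $\Psi$ is the Kalton-Peck map of an unbounded essentially concave function, and the same is conjectured for every nontrivial $\Psi$. This follows from (G2), used as in the proof of \cite[Theorem 5.1]{ccky}.

\begin{prop}
Suppose $\|\mho f-Lf\|_1\leq M\|f\|_\infty$ for some linear map $L$ and all trigonometric polynomials $f$. Then there are a function $a:\Gamma\To\C$ and a constant $M'$ such that $\|\Psi x-ax\|_2\leq M'\|x\|_2$ for all finitely supported $x$.
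\end{prop}

\begin{proof}
Write $f_y$ for the translate of $f$ by $y\in G$. The centralizer condition gives $\|\mho(f_y)-(\mho f)_y\|_2\leq C\|f\|_2$. So, after increasing $M$, we can replace $L$ by the average $f\longmapsto\int_G(Lf_y)_{y^{-1}}dy$. This map commutes with translations and hence multiplies $\widehat f$ by a function $a$. Subtracting $x\longmapsto ax$ from $\Psi$, we may assume $\|\mho f\|_1\leq M\|f\|_\infty$, and we have to prove that $\Psi$ is bounded.

Let $Z$ be the completion of the space of pairs $(g,f)$, with $g\in L_1(G)$ and $f$ a polynomial, under the quasinorm $\|g-\mho f\|_1+\|f\|_2$. It is an extension of $L_2(G)$ by $L_1(G)$. It is isomorphic to a Banach space by \cite{k78}, and it has finite cotype because this is a three-space property \cite{cg}. The map $f\longmapsto(0,f)$ extends to an operator $C(G)\To Z$. By (G2) there are $r<\infty$, a probability $\mu$ and a constant $M_1$ with $\|\mho f\|_1\leq M_1\|f\|_{L_r(\mu)}$. Applying this to $f_y$ and integrating in $y$ gives
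$$
\|\mho f\|_1\leq M_1\|f\|_{L_r(G)}+C\|f\|_2.
$$
Finally, let $\e$ be a random choice of signs on $\Gamma$ and put $f^\e=\mathscr F^{-1}(\e x)$. Khintchine's inequalities in $L_1$ and in $L_r$ yield
$$
2^{-1/2}\|\Psi x\|_2\leq\E\|\mathscr F^{-1}(\e\Psi x)\|_1\leq\E\|\mho f^\e\|_1+C\|x\|_2\leq M_2\|x\|_2
$$
with $M_2$ independent of $x$.
\end{proof}

\subsection{Which pairs cannot be twisted?}
Theorem~\ref{th:kernel} needs $q>2$, so it does not bear on the factorization question of \cite[Section 6.1]{cs} for the particular target $L_1$. Our results also fall short of a full description of the pairs with $\Ext(X,Y)=0$. Corollary~\ref{cor:char}(b) gives the exact exponent for $X=\ell_p$, but its proof uses complemented copies of $\ell_p^m$, which a general space need not have.

\begin{prob}
Let $Y$ be infinite-dimensional. Does $\Ext(X,Y)=0$ imply $q(X)\leq q(Y)$?
\end{prob}

We have also been unable to decide whether $\Ext(Y,Y)=0$ forces $Y$ to be an $\mathscr L_1$-space or an $\mathscr L_\infty$-space. Corollary~\ref{cor:sub} settles only the hereditary version of that question.

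\end{document}
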